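\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{introtheo}{Theorem}
\newtheorem*{theono}{Theorem}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{exple}[theo]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\art}{art}

\title{\bf On the computation of metabelian Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract --}
We show that the degree of the splitting field of a rational polynomial can be computed in probabilistic polynomial time when its Galois group is metabelian. When the group is nilpotent of class at most two, we compute it, as a permutation group on the complex roots, in deterministic polynomial time. In both cases its order may be exponential in the degree. The main step is a procedure which transfers Frobenius elements to the complex roots without constructing the splitting field. The analytic input is a zero-free half-plane for Dedekind zeta functions, taken from two preprints of 2026 and also implied by the generalized Riemann hypothesis. We do not solve the problem for arbitrary Galois groups.

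\medskip
\noindent{\it Keywords:} Galois groups, polynomial-time algorithms, Frobenius elements.

\noindent{\it 2020 Math. Subj. Classification:} 11Y40, 11R32, 11Y16.

\section*{Introduction}

The splitting field of a polynomial $f\in\Q[U]$ of degree $n$ can have degree $n!$, yet its Galois group $G$ is always specified by at most $n$ permutations of the roots. Finding such permutations is one of the basic tasks of algorithmic number theory. The methods used in practice, from Stauduhar \cite{St} to Fieker and Kl\"uners \cite{FK}, come with no polynomial bound on their running time.

The classical results on the complexity of this task are the following (see \cite{La}, \cite{LM} and \cite[\S3]{Le}).

\begin{theono}[Landau, Miller, Lenstra]
One can decide in polynomial time whether $G$ is solvable. One can compute $G$ in polynomial time under either of these conditions:
\begin{itemize}
\item[(C1)] the order of $G$ is bounded by a fixed power of $n$;
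\item[(C2)] $G$ is the symmetric or the alternating group of degree $n$.
\end{itemize}
\end{theono}

Assuming the generalized Riemann hypothesis (GRH), Arvind and Kurur \cite{AK1} gave a probabilistic polynomial-time algorithm under the condition
\begin{itemize}
\item[\it(C3)] \emph{$G$ is abelian,}
\end{itemize}
where $f$ may be reducible. Under the same hypothesis they compute the order of any solvable $G$, but with the help of an NP oracle. They also showed that nilpotence can be tested in polynomial time \cite{AK2}. The general question, stated in \cite[\S3]{Le}, remains open.

\begin{prob}
Can $G$, or at least its order, be computed in polynomial time?
\end{prob}

Our aim is to pass from abelian groups to the next level of the derived series. Write $G'$ for the commutator subgroup. Recall that $G$ is \emph{metabelian} if $G'$ is abelian, and \emph{of class at most two} if $G'$ is central. Both properties are stable under taking composita, and both allow $|G|$ and $|G'|$ to be exponential in $n$.

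\begin{introtheo}\label{t1}
One can decide in deterministic polynomial time whether $G$ is metabelian. If it is, then, given $k\geq1$, a probabilistic algorithm computes $|G|$ and generators of $G'$, as permutations of the complex roots of $f$, with probability of error at most $2^{-k}$. Its expected running time is polynomial in $k$ and the size of $f$. The integer returned always divides $|G|$.
\end{introtheo}

\begin{introtheo}\label{t2}
A deterministic polynomial-time algorithm decides whether $G$ has class at most two and, if so, computes generators of $G$ as permutations of the complex roots of $f$.
\end{introtheo}

The proofs use the zero-free half-planes of OpenAI \cite{OA} and Liu \cite{Liu}, recalled in Theorem \ref{zero}. These are recent preprints, and a reader who prefers not to rely on them may assume GRH instead. To our knowledge the two theorems are new even under GRH. They fall short of the general problem: they say nothing about derived length three or more, and Theorem \ref{t1} does not produce generators of $G$ itself.

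Chebotarev's theorem supplies as many elements of $G$ as we wish. However, each of them permutes the roots of $f$ modulo a different prime, and to multiply them we must carry them to a common set of roots. The following result, valid for every $f$, does this up to the action of $G'$. Let $X\subset\C$ be the set of roots of $f$.

\begin{introtheo}\label{t3}
From $f$ one can compute in polynomial time an integer $m\geq3$ with the following property. Given a prime $\ell\nmid m$, one can compute the set
\[
\Gamma(\varphi)=\{(gx,\,g\varphi x)\;:\;x\in X,\ g\in G'\}\subset X^2
\]
for some Frobenius element $\varphi\in G$ at $\ell$. This takes deterministic time polynomial in $\ell$ and the size of $f$, or expected time polynomial in $\log\ell$ and the size of $f$.
\end{introtheo}

The set $\Gamma(\varphi)$ is the union of the graphs of the $G'$-conjugates of $\varphi$. It is therefore the graph of a permutation exactly when $\varphi$ centralizes $G'$, and that permutation is then $\varphi$.

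Some consequences are given in Section \ref{apps}. They include the degree of a compositum of metabelian splitting fields, and a zero test for expressions in nested square roots $\sqrt{a+\sqrt b}$.

\section{Definitions and notation}

\subsection{The input}
After removing repeated factors and rescaling the variable, we assume that $f\in\Z[U]$ is monic and squarefree, of degree $n\geq2$. Its size is the number of bits in the list of its coefficients. We put $E=\Q(X)$ and view $G=\Gal(E/\Q)$ as a permutation group on $X$.

We use the following standard polynomial-time algorithms without further comment.
\begin{itemize}
\item Linear algebra over $\Q$ and $\Z$, and factorization of polynomials over a number field, which also gives the automorphisms of that field \cite{La,Le}.
\item Approximation of the complex roots of an integer polynomial to a given number of bits \cite{Sch}. Polynomially many bits separate the roots, and this is how a root is specified.
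\item Order, membership, pointwise stabilizers and uniform sampling in a permutation group given by generators \cite{Ser}.
\item Primality testing \cite{AKS}.
\end{itemize}
We also factor polynomials over $\F_\ell$. By \cite{Be}, this takes deterministic time polynomial in $\ell$ and the degree, or expected time polynomial in $\log\ell$ and the degree. We call a computation involving $\ell$ \emph{efficient} if, apart from polynomially many such factorizations, it is deterministic and polynomial in $\log\ell$ and the size of the other data.

\subsection{Frobenius elements}\label{frob}
Let $\ell\nmid\disc f$ be a prime, so that $\ell$ is unramified in $E$. To each ring homomorphism $\iota:\mathcal O_E\to\overline{\F}_\ell$ is attached the unique $\varphi\in G$ such that
\[
\iota(\varphi z)=\iota(z)^\ell\qquad(z\in\mathcal O_E).
\]
These are the Frobenius elements at $\ell$, and they form one conjugacy class. By integrality, every homomorphism from a subring of $\mathcal O_E$ to $\overline{\F}_\ell$ extends to $\mathcal O_E$.

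Suppose that $m$ is divisible by the primes ramified in $E$ and that the maximal abelian subfield $E^{G'}$ lies in $\Q(\mu_m)$. Restriction then defines a surjection
\[
\art:(\Z/m\Z)^\times\longrightarrow G/G'.
\]
We regard $\art(a)$ as a coset of $G'$. It contains the Frobenius elements at every prime $\ell\equiv a\pmod m$.

\subsection{Architecture of the proofs}
We first compute the orbits of $G'$ on $X^2$, working only in fields generated by a bounded number of roots. These orbits correspond to the roots of a polynomial $h$ with abelian Galois group $P$. The splitting field of $h$ is still too large to construct, but products of Lagrange resolvents let us reduce all the roots of $h$ modulo $\ell$ in a consistent way. This gives Theorem \ref{t3}.

If $G$ has class at most two, Theorem \ref{t3} returns Frobenius elements exactly, and those at small primes generate $G$. If $G$ is metabelian, the kernel $N$ of $G\to P$ is abelian, so Theorem \ref{t3} is exact for Frobenius elements in $N$. The corresponding primes may be exponentially rare. They are defined by congruences, however, and so they can be sampled.

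\section{Zero-free half-planes and the supply of primes}

\begin{theo}[{\cite{OA,Liu}}]\label{zero}\leavevmode
\begin{itemize}
\item[(i)] No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\item[(ii)] There is an absolute constant $\theta\in[1/2,1)$ such that no Dedekind zeta function has a zero with real part greater than $\theta$.
\end{itemize}
\end{theo}

Theorems \ref{t2} and \ref{t3} need only (i). We use it through the following lemma, whose GRH version goes back to Ankeny.

\begin{lemm}\label{small}
There is an absolute constant $c_1$ such that, for every $m\geq3$, the primes $\ell\leq c_1(\log m)^{17}$ not dividing $m$ generate $(\Z/m\Z)^\times$.
\end{lemm}

\begin{proof}
Let $\chi$ be a nontrivial character modulo $m$. The explicit formula \cite[\S\S19--20]{Da} and Theorem \ref{zero}(i) give
\[
\sum_{\ell\leq y}\chi(\ell)\log\ell\ll y^{7/8}\log^2(my).
\]
If $\chi(\ell)=1$ for all primes $\ell\leq y$ not dividing $m$, the left side is at least $y/2-\log m$ for large $y$. This is impossible for $y=c_1(\log m)^{17}$ with $c_1$ large enough.
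\end{proof}

\begin{lemm}\label{sample}
There is an absolute integer $A\geq1$ with the following property. Let $m\geq\max(3,|G|)$ be as in \S\ref{frob}, and put $y=m^A$. Let $a\in(\Z/m\Z)^\times$, and let $C\subset\art(a)$ be stable under conjugation by $G$, with $|C|\geq|G'|/2$. Draw an integer uniformly among those in $[1,y]$ that are congruent to $a$ modulo $m$. With probability at least $1/(3\log y)$, it is a prime whose Frobenius elements lie in $C$.
\end{lemm}

\begin{proof}
Let $M=E(\mu_m)$. Since $E\cap\Q(\mu_m)=E^{G'}$, its Galois group is
\[
\widetilde G=\{(\sigma,b)\in G\times(\Z/m\Z)^\times:\sigma\in\art(b)\},
\]
of order at most $m|G'|\leq m^2$. The primes ramified in $M$ divide $m$. By \cite[Proposition 6]{Se}, its discriminant satisfies
\[
\log|\Delta_M|\leq|\widetilde G|\,(\log m+\log|\widetilde G|)\leq m^4.
\]
For every conjugacy class $D$ of $\widetilde G$ we have
\begin{equation}\label{cheb}
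\Biggl|\sum_{\substack{\ell\leq y\\ \mathrm{Frob}_\ell\in D}}\log\ell-\frac{|D|}{|\widetilde G|}\,y\Biggr|\leq c_2\,y^\theta(\log y)^2\log|\Delta_M|,
\end{equation}
where the sum is over unramified primes and $c_2$ is absolute. This is the conditional estimate of Lagarias and Odlyzko with $\theta$ in place of $1/2$. Indeed, take $T=y$ in their explicit formula \cite[Theorem 7.1]{LO}. The zeros occurring there are nontrivial zeros of $\zeta_M$, so their real parts lie in $[1-\theta,\theta]$. The number of them with imaginary part in $[t,t+1]$ is $O(\log|\Delta_M|+[M:\Q]\log(|t|+2))$, and $[M:\Q]\ll\log|\Delta_M|$ by Minkowski's bound. Their contribution, the error terms of the formula and the higher prime powers are thus all bounded as in \eqref{cheb}.

Sum \eqref{cheb} over the classes contained in $C\times\{a\}$, of which there are at most $m^2$. The main term is at least $y/(2m)$. The error is at most $c_2m^6y^\theta(\log y)^2$, which is less than $y/(10m)$ for all $m\geq3$ if $A$ is large enough. Hence at least $2y/(5m\log y)$ of the $y/m$ integers in question are primes of the required kind.
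\end{proof}

\section{Transferring Frobenius elements}

In this section $G$ is arbitrary.

\subsection{Orbits of the commutator subgroup on pairs}

\begin{lemm}\label{pairs}
One can compute in polynomial time a polynomial $w\in\Z[U,V]$ such that two elements of $X^2$ have the same image under $w$ if and only if they lie in the same $G'$-orbit.
\end{lemm}

\begin{proof}
We first compute the maximal abelian subfield of a given number field $K$. Decompose $K\otimes_\Q K$ as a product of fields. In each factor, intersect the two images of $K$, and pull the result back by the first embedding. This gives the subfields $K\cap\sigma K$ for $\sigma\in\Gal(\overline\Q/\Q)$. Their intersection $K_0$ is the largest subfield of $K$ that is Galois over $\Q$. List the automorphisms of $K_0$ and take the fixed field of their commutators. All of this takes polynomial time.

The algebra $\mathcal A=\Q[U,V]/(f(U),f(V))$ is the algebra of $G$-equivariant maps $X^2\to E$. Such a map is constant on $G'$-orbits exactly when its values lie in $E^{G'}$. The subalgebra $\mathcal B$ of these maps is therefore the product of the maximal abelian subfields of the field factors of $\mathcal A$, and we can compute a basis $b_0,\dots,b_{d-1}$ of it. By Galois theory, $d\leq n^2$ is the number of $G'$-orbits, and evaluation on the orbits gives the $d$ distinct homomorphisms $\mathcal B\to\C$.

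Two of these homomorphisms agree on $\sum_j t^jb_j$ for at most $d-1$ values of $t$. For some integer $0\leq t\leq d^3$ this element thus takes $d$ distinct values, which we detect by the degree of its minimal polynomial. Clearing denominators gives $w$.
\end{proof}

We fix $w$ and put
\[
\Omega=w(X^2),\qquad h(T)=\prod_{\omega\in\Omega}(T-\omega)\in\Z[T].
\]
This is the minimal polynomial of $w$ in $\mathcal A$, and the map $w:X^2\to\Omega$ is computed by numerical approximation. Let $P$ be the group induced by $G$ on $\Omega$, and let $N$ be the kernel of $G\to P$. We have $G'\subset N$, so $P$ is abelian.

\subsection{The modulus}
We define
\[
m=2\,(n^6)!\;|\disc f\cdot\disc h|.
\]
It has polynomially many bits, and every prime $\ell\nmid m$ exceeds $n^6$. Let $S$ be the set of primes given by Lemma \ref{small} for this $m$.

\begin{lemm}\label{modulus}
We have $E^{G'}\subset\Q(\mu_m)$. For a prime $\ell\nmid m$, the common image $\pi_\ell\in P$ of the Frobenius elements at $\ell$ can be computed efficiently. The $\pi_\ell$ with $\ell\in S$ generate $P$.
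\end{lemm}

\begin{proof}
By the Kronecker--Weber theorem, $E^{G'}$ corresponds to a group of Dirichlet characters. Their orders divide $n!$, and the primes dividing their conductors divide $\disc f$. A primitive character of conductor $p^j$ and order $r$ has $j\leq v_p(r)+1$ if $p$ is odd, and $j\leq v_2(r)+2$ if $p=2$. All the conductors therefore divide $2\,n!\,|\disc f|$, hence $m$.

Let $h_i$ be an irreducible factor of $h$, with root $\omega_i$. The field $\Q(\omega_i)$ is abelian, and its ring of integers lies in $\Z_{(\ell)}[\omega_i]$ because $\ell\nmid\disc h$. On this field, $\pi_\ell$ is the unique automorphism $\tau$ with $\tau\omega_i\equiv\omega_i^\ell\pmod\ell$. We find it by testing each automorphism in $\F_\ell[T]/(h_i)$. Doing so for every $i$ gives $\pi_\ell$ on $\Omega$. The last assertion follows from Lemma \ref{small}.
\end{proof}

\subsection{Reducing an abelian compositum}
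Reducing the roots of one abelian irreducible polynomial modulo a prime is easy. For several polynomials, the choices must respect relations that may involve all of them at once.

\begin{lemm}\label{match}
Let $H\in\Z[T]$ be monic and squarefree of degree $d$, with set of roots $Y\subset\C$. Suppose that its Galois group $Q$ is abelian and is given by generators acting on $Y$. Let $\ell>d$ be a prime modulo which $H$ is a product of distinct linear factors. Then one can efficiently compute the values on $Y$ of a ring homomorphism $\Z[Y]\to\F_\ell$.
\end{lemm}

\begin{proof}
Let $H_1,\dots,H_r$ be the irreducible factors of $H$, and choose $y_i$ in the set $Y_i$ of roots of $H_i$. The group $Q_i$ induced by $Q$ on $Y_i$ is abelian and transitive, hence regular. We regard $Q$ as a subgroup of $\Pi=Q_1\times\dots\times Q_r$.

Each element of $Y_i$ is a computable polynomial in $y_i$ with denominators prime to $\ell$. Choosing a root of $H_i$ in $\F_\ell$ thus gives an explicit homomorphism $\iota_i:\Z[Y_i]\to\F_\ell$, and $Q_i$ permutes these homomorphisms simply transitively. On the other hand, reduction at a prime above $\ell$ shows that some homomorphism $\iota:\Z[Y]\to\F_\ell$ exists. So there is $\sigma=(\sigma_i)\in\Pi$ with
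\[
\iota_i=\iota\circ\sigma_i\quad\text{on }\Z[Y_i]\qquad(1\leq i\leq r).
\]
It suffices to find $\sigma$ modulo $Q$. Indeed, if $\sigma'=\pi\sigma$ with $\pi\in Q$, the maps $\iota_i\circ\sigma_i'^{-1}$ are the restrictions of the homomorphism $\iota\circ\pi^{-1}$.

By linear algebra over $\Z$, decompose $\Pi/Q$ as a product of cyclic groups of prime power order. Each of these orders is at most $d$, since it divides the order of some $Q_i$. Let $\chi:\Pi\to\Z/q\Z$ be one of the projections, and let $\chi_i$ be its restriction to $Q_i$. We compute $\chi(\sigma)$.

Factoring the $q$-th cyclotomic polynomial modulo $\ell$ gives an element $\zeta$ of order $q$ in an extension of $\F_\ell$ of degree less than $q$. The elements $\iota_i(\tau y_i)$, for $\tau\in Q_i$, are distinct. By the Vandermonde determinant we can find $0\leq k_i<|Q_i|$ such that
\[
u_i=\sum_{\tau\in Q_i}\iota_i(\tau y_i)^{k_i}\,\zeta^{\chi_i(\tau)}\neq0.
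\]
Consider the Lagrange resolvents
\[
\rho_i=\sum_{\tau\in Q_i}(\tau y_i)^{k_i}\,T^{\chi_i(\tau)}\in\Z[Y_i][T]/(T^q-1),\qquad\rho=\rho_1\cdots\rho_r.
\]
For the action on coefficients we have $\tau\rho_i=T^{-\chi_i(\tau)}\rho_i$. As $\chi$ vanishes on $Q$, the coefficients of $\rho$ are algebraic integers fixed by $Q$, so they lie in $\Z$. If $B\geq1$ bounds the absolute values of the elements of $Y$, the coefficients of $\rho$ and of its partial products are at most $(2B)^d$ in absolute value. We can therefore compute $\rho$ exactly, by multiplying approximations to polynomially many bits and rounding.

Applying $\iota$ to the coefficients and putting $T=\zeta$, we obtain
\[
u_1\cdots u_r=\prod_{i=1}^r\iota(\sigma_i\rho_i)(\zeta)=\zeta^{-\chi(\sigma)}\rho(\zeta).
\]
The left side is known and nonzero, and $\rho(\zeta)$ is known. This determines $\chi(\sigma)$. Running through the projections $\chi$ determines $\sigma$ modulo $Q$.
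\end{proof}

\subsection{Proof of Theorem \ref{t3}}
We compute $w$, $h$, $m$ and generators of $P$ once and for all. Let $\ell\nmid m$ be a prime, and compute $\pi_\ell$. For each orbit $O$ of $\pi_\ell$ on $\Omega$, put
\[
p_O(T)=\prod_{\omega\in O}(T-\omega).
\]
Every homomorphism $\iota:\mathcal O_E\to\overline{\F}_\ell$ is injective on $\Omega$ and turns $\pi_\ell$ into the $\ell$-th power map. Hence $O\mapsto\iota(p_O)$ is a bijection from the orbits to the monic irreducible factors of $h$ modulo $\ell$. Our first task is to compute this bijection for one $\iota$.

Factor $h$ modulo $\ell$. Two distinct factors agree at no more than $n^2$ points, and there are fewer than $n^4$ pairs of factors. Since $\ell>n^6$, we find an integer $0\leq t\leq n^6$ at which the factors take distinct values in $\F_\ell$. Put
\[
c_O=p_O(t),\qquad H(T)=\prod_O(T-c_O).
\]
The abelian group $P$ permutes the orbits $O$, so $H\in\Z[T]$. This polynomial has polynomial size and is computed by rounding. By the choice of $t$, it is a product of distinct linear factors modulo $\ell$. In particular the $c_O$ are distinct, and the Galois group of $H$ is the group induced by $P$ on the orbits.

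Lemma \ref{match} gives the values at the $c_O$ of a homomorphism to $\F_\ell$ from the ring that they generate. Let $\iota$ be any extension of it to $\mathcal O_E$, and let $\varphi$ be the Frobenius element attached to $\iota$. Although we have not computed $\iota$, we know $\bar p_O=\iota(p_O)$ for every $O$: it is the factor of $h$ modulo $\ell$ whose value at $t$ is $\iota(c_O)$.

Now consider the set
\[
\Sigma=\{w(x,\varphi x):x\in X\}\subset\Omega.
\]
It is stable under $\varphi$, so it is a union of orbits $O$. Lemma \ref{pairs} gives
\begin{equation}\label{graph}
\Gamma(\varphi)=\{(x,x')\in X^2:w(x,x')\in\Sigma\}.
\end{equation}
The set $\iota(\Sigma)$ consists of the elements $w(u,u^\ell)$, where $u$ runs through the roots of $f$ in $\overline{\F}_\ell$. Since $\iota$ is injective on $\Omega$, it follows that
\[
O\subset\Sigma\iff\gcd\bigl(f(U),\ \bar p_O(w(U,U^\ell))\bigr)\neq1\quad\text{in }\F_\ell[U].
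\]
We test this by computing modulo $f$, with repeated squaring. This gives $\Sigma$, and then $\Gamma(\varphi)$ by \eqref{graph}. \qed

\subsection{Comments}
Reading off Frobenius from the pairs $(u,u^\ell)$ is also the principle of Dokchitser and Dokchitser \cite{DD}. They identify its conjugacy class in a known Galois group, using resolvents whose degrees are the sizes of the classes. Computing an integer invariant from complex approximations is the principle of Stauduhar's method \cite{St}. In Lemma \ref{match}, the invariant $\rho$ is a sum of $|\Pi|$ terms, and it can be computed because that sum factors into $r$ short ones.

\section{Proofs of the main theorems}

\begin{lemm}\label{test}
One can decide in polynomial time whether $G'$ is abelian. If it is, then $N$ is abelian.
\end{lemm}

\begin{proof}
Two roots $x,x'$ lie in the same $G'$-orbit if and only if $w(x,x)=w(x',x')$. Let $B$ be such an orbit, and let $G'_B$ be the transitive group induced on it. We know the orbits of $G'_B$ on $B^2$. The group $G'_B$ is regular exactly when each of these is the graph of a permutation. In that case these permutations form the centralizer of $G'_B$ in the symmetric group of $B$, which is isomorphic to $G'_B$. Thus $G'_B$ is abelian exactly when its orbits on $B^2$ are graphs of commuting permutations. We can check this for every $B$, and $G'$ is abelian exactly when all the $G'_B$ are.

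Suppose that they are. Each $G'_B$ is then its own centralizer. An element of $N$ preserves every $G'$-orbit on $X^2$. It therefore preserves $B$ and the graph of each element of $G'_B$, so its restriction to $B$ lies in $G'_B$. Hence $N$ embeds in the abelian group $\prod_BG'_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $G'$ is not abelian, the answer is no. Otherwise, apply Theorem \ref{t3} deterministically to each $\ell\in S$, and call $\varphi_\ell$ the Frobenius element involved. By Lemmas \ref{small} and \ref{modulus}, the $\varphi_\ell$ generate $G$ modulo $G'$. Since $G'$ is abelian, it is central if and only if every $\varphi_\ell$ centralizes it, that is, if and only if every $\Gamma(\varphi_\ell)$ is the graph of a permutation.

If this holds, we have computed the $\varphi_\ell$. The group $G$ is nilpotent, so $G'$ lies in its Frattini subgroup. Hence the $\varphi_\ell$ generate $G$.
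\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Lemma \ref{test} gives the first assertion. Assume that $G$ is metabelian. Then $N$ is abelian and contains $G'$. So Theorem \ref{t3} returns an actual Frobenius element at every prime $\ell\nmid m$ with $\pi_\ell=1$.

We can also conjugate a known element $\nu\in N$ by any $g\in G$, knowing only the image of $g$ in $P$. Indeed, the graph of $\nu$ is $w^{-1}(\Sigma)$ for some $\Sigma\subset\Omega$, and the graph of $g\nu g^{-1}$ is $w^{-1}(g\Sigma)$. A strictly increasing chain of subgroups of $G$ has at most $\log_2n!<n^2$ steps. By repeatedly adding conjugates under the generators of $P$, we thus compute in polynomial time the normal closure in $G$ of any given subgroup of $N$.

\emph{The group $G'$.} Let $y=m^A$ and $r=\lceil3(k+2n)\log y\rceil$. Start with $J=\{1\}$, and draw $n^2r$ independent uniform integers in $[1,y]$ congruent to $1$ modulo $m$. Whenever the integer drawn is prime, compute a Frobenius element at it. This element lies in $\art(1)=G'$. Adjoin it to $J$ and take the normal closure in $G$.

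At every stage $J$ is a subgroup of $G'$ that is normal in $G$. If $J\neq G'$, Lemma \ref{sample} applies to $C=G'\setminus J$, so the next draw enlarges $J$ with probability at least $1/(3\log y)$. Divide the draws into $n^2$ blocks of length $r$. Given the earlier draws, a block that starts with $J\neq G'$ leaves $J$ unchanged with probability at most $e^{-k-2n}$. As $J$ can be enlarged fewer than $n^2$ times, the final group differs from $G'$ with probability at most
\[
n^2e^{-k-2n}\leq2^{-k}.
\]

\emph{The group $N$.} The group $P$ lies in a product of explicit abelian groups of order at most $n^2$. By linear algebra over $\Z$, compute a basis $v_1,\dots,v_s$ of the lattice
\[
\Lambda=\Bigl\{v\in\Z^S:\prod_{\ell\in S}\pi_\ell^{v(\ell)}=1\Bigr\},
\]
and put $a_j=\prod_{\ell\in S}\ell^{v_j(\ell)}\bmod m$. Since $S$ generates $(\Z/m\Z)^\times$, the $a_j$ generate the kernel of $(\Z/m\Z)^\times\to P$. The cosets $\art(a_j)$ therefore generate $N/G'$.

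For each $j$, draw integers in $[1,y]$ congruent to $a_j$ until a prime appears. By Lemma \ref{sample} with $C=\art(a_j)$, the expected number of draws is at most $3\log y$. Compute a Frobenius element $\nu_j\in\art(a_j)\subset N$ at this prime.

The group $N_0=\langle J,\nu_1,\dots,\nu_s\rangle$ is contained in $N$, and it equals $N$ when $J=G'$. We return generators of $J$ and the integer $|N_0|\,|P|$. This integer always divides $|G|=|N|\,|P|$, and both outputs are correct when $J=G'$. Finally, $\log y$ is polynomial in the size of $f$, which gives the running time.
\end{proof}

\section{Applications and examples}\label{apps}

\subsection{Composita}
The Galois group of a product of polynomials embeds in the product of their Galois groups. Theorem \ref{t1} thus applies to any product of polynomials of the following kinds:
\begin{itemize}
\item cubics, and quartics whose group is not $S_4$;
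\item solvable irreducible polynomials of prime degree;
\item minimal polynomials of radicals of elements of abelian fields;
\item polynomials whose group is nilpotent of class at most three.
\end{itemize}

\begin{coro}
Let $f_1,\dots,f_r$ have metabelian Galois groups, and let $E$ be the compositum of their splitting fields. In probabilistic polynomial time, with bounded error, one can compute $[E:\Q]$, decide whether the splitting fields are linearly disjoint, and decide whether a given polynomial $f_0$ splits in $E$.
\end{coro}

\begin{proof}
Apply Theorem \ref{t1} to $f_1\cdots f_r$ and to each $f_i$. The fields are linearly disjoint exactly when their degrees multiply to $[E:\Q]$. The polynomial $f_0$ splits in $E$ exactly when the Galois group of $f_0f_1\cdots f_r$ is metabelian of order $[E:\Q]$.
\end{proof}

\subsection{Degrees and zero tests in class two}
Knowing the action on the complex roots lets us treat individual roots as well. The second assertion below uses the method of random conjugates of Chen and Kao \cite{CK} and Bl\"omer \cite{Bl}, who applied it to radicals of rational numbers.

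\begin{coro}\label{zerotest}
Let $x_1,\dots,x_r\in\C$ be specified roots of monic integer polynomials whose Galois groups have class at most two. The degree of $\Q(x_1,\dots,x_r)$ can be computed in deterministic polynomial time. Given a formula $\Phi$ built from variables and integers with $+$, $-$ and $\times$, one can decide whether $\Phi(x_1,\dots,x_r)=0$ in probabilistic polynomial time, with one-sided error.
\end{coro}

\begin{proof}
Compute the Galois group $G$ of the product of the polynomials by Theorem \ref{t2}. The degree is the index of the pointwise stabilizer of $x_1,\dots,x_r$.

Let $z=\Phi(x_1,\dots,x_r)$. From $\Phi$ we obtain an integer $B\geq2$, with polynomially many bits, such that $|gz|\leq B$ for all $g\in G$. If $z\neq0$, then $\prod_g|gz|\geq1$ because $z$ is an algebraic integer. So $|gz|\geq1/B$ for at least half of the elements $g$. Draw $g$ uniformly and approximate $gz=\Phi(gx_1,\dots,gx_r)$ to within $1/(4B)$. Declare $z$ nonzero if the approximation has absolute value greater than $1/(2B)$. This never happens if $z=0$, and it happens with probability at least $1/2$ otherwise.
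\end{proof}

\begin{exple}
For $a,b\in\Z$, the number $\sqrt{a+\sqrt b}$ is a root of $(U^2-a)^2-b$, whose Galois group is a subgroup of the dihedral group of order $8$. Corollary \ref{zerotest} therefore applies to any list of $r$ such numbers, although their splitting field can have degree $8^r$.
\end{exple}

\begin{exple}
In Lemma \ref{match}, take $H=(T^2-2)(T^2-3)(T^2-6)$ and $\ell=23$. Then $\Pi/Q$ has order $2$. With the positive square roots and $k_i=1$, we find
\[
\rho=\sqrt2\sqrt3\sqrt6\,(1-T)^3=24(1-T)\quad\text{in }\Z[T]/(T^2-1).
\]
The test at $\zeta=-1$ says that the images of $\sqrt2$, $\sqrt3$ and $\sqrt6$ must have product $6$ in $\F_{23}$. It accepts $(5,7,12)$ and rejects $(5,7,11)$. Any two entries of the second triple are compatible, so comparing the factors in pairs would not reject it.
\end{exple}

\end{document}
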